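\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Kin}{\mathcal{K}_{\rm in}}
\newcommand{\Kout}{\mathcal{K}_{\rm out}}

\begin{document}

\noindent
{\LARGE \textbf{On the photon distribution and the\\[0.75ex]
entanglement between sliding bodies}}
\\[2ex]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Keldysh function of photons between two sliding dielectric bodies is written in terms of incoming and of outgoing excitations, with full retardation and for general cross sections. We give a condition under which the system is stable and show that the spectrum of created pairs then obeys a Planck bound. For relaxational dielectrics at distance $a$ and below the Cherenkov velocity, the bodies become entangled if and only if the colder one is below the temperature $\hbar\gamma v/2k_Ba$, whatever their shape and permittivity. For resonant media the threshold is confined to an explicit interval above this value.
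\end{abstract}

\section{Introduction}

Two bodies that slide past each other without contact exchange energy and momentum through the field in the gap. The spectrum of this field is described by the Keldysh Green function (KGF). Mkrtchian and Henkel computed it for two planar interfaces~\cite{AdP} and then expressed its sources by the excitation numbers of the two bodies~\cite{MH}. Their derivation presupposes a stationary state and postulates that the sources on the two bodies are uncorrelated. Two questions remain: when does such a state exist, and which correlations does the motion itself create between the bodies?

Mean currents of energy and momentum are known for relativistic velocities~\cite{VP} and for anisotropic and nonreciprocal plates~\cite{Fan}. At zero temperature, friction is due to the emission of correlated pairs, one quantum into each body~\cite{Pendry}, and it can be described by an input--output relation~\cite{MGK}. The pair emission may run away, and the onset of this instability has been studied for particular planar models~\cite{Silv,Oue}. In analogue gravity and in the dynamical Casimir effect, it is known that thermal noise destroys the entanglement of a given pair of modes at a temperature which depends on its squeezing~\cite{Busch,Bruschi}. A temperature of order $\hbar v/k_Ba$ has also appeared as the effective temperature of an atom that moves along a surface~\cite{Intra}. We are not aware of an earlier determination of the temperature up to which sliding bodies become entangled.

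In this paper we answer both questions for a broad class of dielectrics. The bodies may be anisotropic, inhomogeneous and non-planar, and we expand neither in the velocity nor in the coupling. The formula of Ref.~\cite{MH} is contained in the planar case. The main new step is a bound on the pair spectrum whose exponent is exact. It gives the stability of the system and a threshold temperature that contains no material constant.

\section{Preliminaries}

We use Heaviside--Lorentz units with $\hbar=c=k_B=1$. The lower body ($\nu=-$) is at rest. The upper one ($\nu=+$) moves along $x$ with velocity $v=\tanh\theta>0$, and $\gamma=\cosh\theta$. Both are invariant along $x$. Their cross sections $\Sigma_\nu$ are open sets in the half-planes $\nu z>a/2$, and the distance between them is $a$. This covers half-spaces, layered slabs, convex rods, and grooved surfaces with facing ridges.

Fields vary as $e^{i(qx-\omega t)}$, and we write $\Omega=(\omega,q)$. The frequencies in the two rest frames are
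\[
\omega_-=\omega,\qquad \omega_+=\gamma(\omega-vq),\qquad \xi_\nu\equiv|\omega_\nu| .
\]
Their signs are opposite in the anomalous Doppler \emph{window} $0<\omega<vq$, and in its mirror image $\Omega\to-\Omega$, which carries the Hermitian conjugate amplitudes. In the window we can put
\begin{equation}
m=\sqrt{q^2-\omega^2},\qquad \xi_\nu=m\sinh\theta_\nu,\qquad \theta_-+\theta_+=\theta .
\label{rap}
\end{equation}
Since $\sinh\theta_-+\sinh\theta_+\le\sinh\theta$, we have
\begin{equation}
\frac{\xi_-+\xi_+}{T_0}\le 2ma,\qquad T_0\equiv\frac{\gamma v}{2a}.
\label{kin}
\end{equation}

In its rest frame each body is nonmagnetic and has a local, symmetric susceptibility tensor
\begin{equation}
\chi(y,z;\omega)=\int_0^\infty\frac{d\xi}{\pi}\,\frac{\xi\,W^2(y,z;\xi)}{\xi^2-(\omega+i0)^2},
\label{KK}
\end{equation}
where $W$ is a real positive matrix, so that $W^2=2\im\chi$ at positive frequencies. For matrices, $\re$ and $\im$ denote the Hermitian parts, and $\chi^{-\dagger}=(\chi^{-1})^\dagger$. We make three assumptions, uniformly over both bodies.

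\begin{itemize}
\item[(i)] $\chi$ is bounded and continuous for $\im\omega\ge0$ and vanishes at infinity.
\item[(ii)] $\im\chi\ge\sigma(\omega)$ for $\omega>0$, where $\sigma$ is positive and continuous and $\ln\sigma(\omega)=o(\omega)$ for $\omega\to\infty$.
\item[(iii)] There are a constant $\chi_0=n^2-1>0$ and a time $\tau\ge0$ such that
\begin{equation}
\re\chi^{-1}+\sinh(\omega\tau)\,|\im\chi^{-1}|\ \ge\ 1/\chi_0\qquad(\omega\ge0).
\label{class}
\end{equation}
\end{itemize}

We call a medium \emph{relaxational} if $\tau=0$ is allowed. A Debye term $\chi_0/(1-i\omega/\omega_D)$ is of this kind. A Lorentz term $\chi_1\omega_0^2/(\omega_0^2-\omega^2-i\Gamma\omega)$ satisfies Eq.~(\ref{class}) with
\begin{equation}
\chi_0=2\chi_1,\qquad \tau=\frac{\sqrt2}{\omega_0}\mathop{\rm arsinh}\frac{\omega_0}{\sqrt2\,\Gamma},
\label{lorentz}
\end{equation}
because $\sinh(\omega\tau)/\omega$ is increasing. Eq.~(\ref{class}) is equivalent to $\|\chi/(1+i\sinh\omega\tau)-\chi_0/2\|\le\chi_0/2$. By the triangle inequality it therefore holds for every finite sum of such terms, if one adds the $\chi_0$ and takes the largest $\tau$.

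Throughout the paper we suppose that
\begin{equation}
nv<1,\qquad \tau T_0<1 .
\label{regime}
\end{equation}
The first inequality is the Cherenkov condition and is equivalent to $\gamma^2v^2<1/\chi_0$. The second is void for relaxational media. With Eq.~(\ref{kin}) it ensures that, in the window,
\begin{equation}
\Lambda\equiv 2ma-\tau(\xi_-+\xi_+)>0 .
\end{equation}
The following three statements are derived in Sections~\ref{s:coupling}--\ref{s:thr}.

\medskip\noindent
\textbf{(A)} There is no exponentially growing mode for any real $q$, and the stationary field equations have a unique solution everywhere in the window.

\medskip\noindent
\textbf{(B)} Let $\sinh^2r(\Omega)$ be the largest number of pairs per mode created from the ground state. Then
\begin{equation}
\sinh^2r\le\frac{1}{e^{\Lambda}-1},\qquad
\liminf_{m\to\infty}\frac{\ln\sinh^2r}{m}\ge-2a ,
\label{B}
\end{equation}
where the limit is taken at any fixed $\theta_\pm>0$.

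\medskip\noindent
\textbf{(C)} Let the bodies be initially uncorrelated and thermal, with temperatures $T_\pm$ in their rest frames. The state of their outgoing excitations is
\begin{equation}
\begin{array}{ll}
\text{entangled} & \text{if }\ \min(T_-,T_+)<T_0,\\[0.5ex]
\text{separable} & \text{if }\ \min(T_-,T_+)\ge T_0/(1-\tau T_0).
\end{array}
\label{C}
\end{equation}
For relaxational media the threshold is thus exactly $T_0=\hbar\gamma v/2k_Ba$.

\section{Coupling across the gap}
\label{s:coupling}

Let $p=(p_-,p_+)$ be the rest-frame polarization, a square integrable vector field on $\Sigma_-\cup\Sigma_+$. The scalar product $(\cdot,\cdot)$ is antilinear in its first argument. In a frame where a body has the velocity $\mathbf u$ along $x$, with Lorentz factor $\gamma_u$, it carries the polarization and magnetization
\begin{equation}
\mathbf P=(p_x,\gamma_u\mathbf p_\perp),\qquad \mathbf M=\mathbf P\times\mathbf u .
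\label{PM}
\end{equation}
These sources radiate fields $\mathbf E,\mathbf B$ according to the vacuum Maxwell equations. We denote by $Gp$ the resulting electric field on the bodies, each in its own rest frame. For any other polarization $p'$,
\begin{equation}
(p',Gp)=(\mathbf P',\mathbf E+\mathbf u\times\mathbf B)=(\mathbf P',\mathbf E)+(\mathbf M',\mathbf B).
\label{G}
\end{equation}
The response of the whole system is governed by the operator
\begin{equation}
H=\chi^{-1}-G,
\end{equation}
where $\chi$ is taken at the frequency $\omega_\nu$ in body $\nu$. Assumptions (i, ii) and Eq.~(\ref{KK}) make $\chi^{-1}$ bounded at each frequency with $\im\omega\ge0$.

For $\Omega$ in the window or on its edges we pass to the frame that moves with velocity $\omega/q$. There the field is static, its wave number along $x$ is $m$, and the bodies have the rapidities $\nu\theta_\nu$. If $\Pi$ is the orthogonal projector on gradient fields, the static equations give $\mathbf E=-\Pi\mathbf P$ and $\mathbf B=\mathbf M-\Pi\mathbf M$. Eq.~(\ref{G}) becomes
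\begin{equation}
G=G_0-C,\qquad (p,G_0p)=\|\mathbf M\|^2,\qquad (p,Cp)=\|\Pi\mathbf P\|^2+\|\Pi\mathbf M\|^2 .
\label{split}
\end{equation}
Hence $G$ is Hermitian. The operator $G_0$ is local and satisfies $0\le G_0\le\gamma^2v^2$. The Coulomb energy $C$ of the electric and magnetic charges satisfies $0\le C\le\cosh2\theta$.

The coupling between the bodies is limited by an estimate familiar from Euclidean field theory~\cite{Nelson}. Let $\mathbf F_\nu$ be supported in $\nu z\ge a/2$ and write $\Pi\mathbf F_\nu=\nabla\phi_\nu$. We Fourier transform in $y$ and put $\kappa=(m^2+q_y^2)^{1/2}$. Outside its half-space, $\phi_\nu$ is proportional to $e^{\nu\kappa z}$. A partial integration on either side of $z=0$ gives
\begin{equation}
\int dz\,(\partial_z\phi_+^*\,\partial_z\phi_-+\kappa^2\phi_+^*\phi_-)=2\kappa\,e^{-\kappa a}\,\phi_+^*(a/2)\,\phi_-(-a/2).
\label{overlap}
\end{equation}
At any point $z_0$ we also have $2\kappa|\phi(z_0)|^2\le\int dz\,(|\partial_z\phi|^2+\kappa^2|\phi|^2)$. With $\kappa\ge m$ and the Schwarz inequality in $q_y$, this yields
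\[
|(\Pi\mathbf F_+,\Pi\mathbf F_-)|\le e^{-ma}\,\|\Pi\mathbf F_+\|\,\|\Pi\mathbf F_-\| .
\]

We now attach to any $p$ the numbers
\[
\alpha_\nu=(p_\nu,[\chi^{-1}-G_0]p_\nu),\qquad e_\nu=(p_\nu,Cp_\nu),\qquad \mu=(p_+,Cp_-).
\]
The last estimate, applied to $\mathbf P$ and to $\mathbf M$, and Eqs.~(\ref{class}, \ref{regime}) give
\begin{equation}
|\mu|^2\le e^{-2ma}e_-e_+,\qquad \re\alpha_\nu\ge-\sinh(\xi_\nu\tau)\,|\im\alpha_\nu| .
\label{constraints}
\end{equation}
Furthermore, $\nu\im\alpha_\nu$ is at least a positive multiple of $\|p_\nu\|^2$ whenever $\xi_\nu>0$. Finally,
\begin{equation}
(p_+,Hp)=\alpha_++e_++\mu,\qquad \Delta\equiv(p_-,Hp)=\alpha_-+e_-+\mu^* .
\label{two}
\end{equation}

The central inequality of this paper concerns these numbers only. \emph{If Eq.~(\ref{constraints}) holds with $e_\nu\ge0$, if $\im\alpha_-<0<\im\alpha_+$, and if $\alpha_++e_++\mu=0$, then}
\begin{equation}
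\frac{|\Delta|^2}{4\,|\im\alpha_-|\im\alpha_+}\ \ge\ e^{\Lambda}-1 .
\label{key}
\end{equation}
To prove it we use the hyperbolic geometry of impedance matching~\cite{Helton}. The hypotheses imply $\mu\ne0$, so that $e_\nu>0$ and $g\equiv|\mu|^2/e_-e_+$ lies in $(0,e^{-2ma}]$. Consider the two points
\[
\zeta_+=1+\frac{\alpha_+}{e_+}=-\frac{\mu}{e_+},\qquad \zeta_-=\frac{g}{1+\alpha_-/e_-}
\]
of the upper half-plane. Substitution gives
\[
\Delta=ge_-\Big(\frac1{\zeta_-}-\frac1{\zeta_+}\Big),\qquad |\im\alpha_\nu|=ge_-\frac{\im\zeta_\nu}{|\zeta_\nu|^2}.
\]
The left side of Eq.~(\ref{key}) is therefore $|\zeta_+-\zeta_-|^2/(4\im\zeta_+\im\zeta_-)=\sinh^2(d/2)$, where $d$ is the distance between $\zeta_+$ and $\zeta_-$ in the metric $|d\zeta|/\im\zeta$.

The distance of a point $\zeta$ from the line $\re\zeta=1$ is $\mathop{\rm arsinh}(|\re\zeta-1|/\im\zeta)$. By Eq.~(\ref{constraints}), $\zeta_+$ lies within the distance $\xi_+\tau$ of the region $\re\zeta\ge1$, and $1+\alpha_-^*/e_-$ lies within $\xi_-\tau$ of it. The isometry $\zeta\mapsto g/\zeta^*$ maps the latter point to $\zeta_-$, and it maps the region to the half-disk with diameter $[0,g]$. Minimizing over the semicircle, one finds that the distance $d_0$ between the half-disk and the region obeys $\cosh d_0=2/g-1$. The triangle inequality $d_0\le d+\tau(\xi_-+\xi_+)$ then gives
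\[
e^{2ma}\le\frac1g=\cosh^2\frac{d_0}2\le e^{\tau(\xi_-+\xi_+)}\cosh^2\frac d2 ,
\]
which is Eq.~(\ref{key}).

\section{Stability of the sliding system}
\label{s:stab}

To establish (A), we show that $H$ has a bounded inverse for $\im\omega>0$ and on the segment $0\le\omega\le vq$. By complex conjugation we may take $q\ge0$. For $q=0$, only the second step below is needed.

\paragraph{The real segment.}
Suppose that $Hp\to0$ along a sequence with $\|p\|=1$. Along a subsequence, $\|p_\nu\|$, $\alpha_\nu$, $e_\nu$ and $\mu$ converge. The limits obey Eq.~(\ref{constraints}), and both expressions~(\ref{two}) vanish. In particular, $\im\alpha_+=-\im\alpha_-$.

Inside the window these imaginary parts cannot both be zero, so Eq.~(\ref{key}) applies and contradicts $\Delta=0$. At the edge $\xi_-=0$ we have $\im\alpha_-=0$. Hence $p_+\to0$, $\mu=0$ and $\alpha_-+e_-=0$. This is impossible because now $\alpha_-\ge1/\chi_0-\gamma^2v^2>0$. The other edge is treated in the same way.

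For $H^\dagger$ one arrives at the same equations with $\mu$ and $\mu^*$ exchanged. Thus $H$ and $H^\dagger$ are both bounded below, and $H$ is invertible.

\paragraph{Growing modes with $\re\omega\ge vq$ or $\re\omega\le0$.}
Let $\eta=\im\omega>0$. We work in the laboratory frame and choose an auxiliary velocity $\mathbf w$ along $x$, with $w=0$ in the first case and $w=v$ in the second. Put $s=\omega-wq$ and
\[
\mathbf D=\mathbf E+\mathbf P,\qquad \tilde{\mathbf E}=\mathbf E+\mathbf w\times\mathbf B,\qquad \tilde{\mathbf H}=\mathbf B-\mathbf M-\mathbf w\times\mathbf D .
\]
The fields radiated by any $p$ are square integrable and obey $\nabla\times\tilde{\mathbf E}=is\mathbf B$ and $\nabla\times\tilde{\mathbf H}=-is\mathbf D$. Since the curl is symmetric, $s[(\tilde{\mathbf E},\mathbf D)+(\tilde{\mathbf H},\mathbf B)]$ is real. With Eqs.~(\ref{PM}, \ref{G}), the bracket equals $(Gp,p)+Y$, where
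\[
Y=\|\tilde{\mathbf E}\|^2+\|B_x\|^2+(1-w^2)\|\mathbf B_\perp\|^2-2\re\big(\mathbf P,[\mathbf u-\mathbf w]\times\mathbf B\big).
\]
Completing the square in $\mathbf B_\perp$, with $u,w\in\{0,v\}$, gives $Y\ge-\gamma^2v^2\|p\|^2$. Therefore
\begin{equation}
\im[s(Gp,p)]=-\eta Y\le\eta\gamma^2v^2\|p\|^2 .
\label{field}
\end{equation}

For the material part, let $X_\nu=(\chi^{-1}p_\nu,p_\nu)$. We use the identities
\[
\im\frac1{\xi^2-\omega_\nu^2}=\frac{2\re\omega_\nu\im\omega_\nu}{|\xi^2-\omega_\nu^2|^2},\qquad
\im\frac{\omega_\nu}{\xi^2-\omega_\nu^2}=\frac{(\xi^2+|\omega_\nu|^2)\im\omega_\nu}{|\xi^2-\omega_\nu^2|^2}
\]
in Eq.~(\ref{KK}). The first shows that $\im X_\nu$ has the sign of $\re\omega_\nu$. The second, together with the Schwarz inequality in $\xi$ and $\chi(0)\le\chi_0$, gives $\im(\omega_\nu X_\nu)\ge\|p_\nu\|^2\im\omega_\nu/\chi_0$. In each body $s=\omega_\nu/\gamma_u+(u-w)q$, and our choice of $w$ makes $(u-w)q\im X_\nu\ge0$. Hence $\im(sX_\nu)\ge\eta\|p_\nu\|^2/\chi_0$. Subtracting Eq.~(\ref{field}), we find
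\[
\im[s(Hp,p)]\ge\eta\,(1/\chi_0-\gamma^2v^2)\|p\|^2 ,
\]
so that $H$ is invertible.

\paragraph{The remaining half-strip.}
Let $Q$ be the set $0\le\re\omega\le vq$, $\eta\ge0$. In terms of the full wave vector $\mathbf k$, the vacuum propagator is a quadratic polynomial in $(\omega,\mathbf k)$ divided by $\mathbf k^2-\omega^2$. On $Q$ we have $\re(\mathbf k^2-\omega^2)\ge(1-v^2)\mathbf k^2+\eta^2$, so $G$ is bounded and analytic there. The operator $Z_\lambda=1-\lambda\chi G$ with $0\le\lambda\le1$ is thus continuous on $Q$, analytic inside, and tends to $1$ at infinity.

For $\lambda>0$, the susceptibility $\lambda\chi$ satisfies (i--iii) with the same $\chi_0$ and $\tau$. By the two preceding steps, $Z_\lambda$ is invertible on the boundary of $Q$. By compactness, $\|Z_\lambda^{-1}\|\le K$ there, with $K$ independent of $\lambda$. If $Z_\lambda$ is invertible on all of $Q$, the maximum principle extends this bound to $Q$. A Neumann series then inverts $Z_{\lambda'}$ for $|\lambda'-\lambda|<1/(K\sup_Q\|\chi G\|)$. Starting from $Z_0=1$, we reach $Z_1=\chi H$ in finitely many steps. This proves (A).

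\section{Quantization in the sliding bodies}

We use the canonical oscillator model of an absorbing medium~\cite{HB,Philbin}, which has been extended to moving bodies in Ref.~\cite{Horsley}. In the rest frame, every point carries Bose operators $f(\xi)$ with
\[
p=\int_0^\infty\frac{d\xi}{2\pi}\,W(f+f^\dagger),\qquad \partial_tf=-i\xi f+iWE ,
\]
where $E$ is the rest-frame field. Integrating from the distant past, one obtains $p(\xi)=\chi E+Wf^{\rm in}$ with the susceptibility~(\ref{KK}). In the distant future the amplitudes are $f^{\rm out}=f^{\rm in}+iWE(\xi)$. The operators $f^{\rm out}$ describe the excitations left behind in the material.

The measure $d\omega\,dq$ is Lorentz invariant, so the commutators have the same form in all frames. In the window $\omega_+<0$, and the upper body contributes creation operators. We collect
\[
b=(f_-^{\rm in},f_+^{{\rm in}\dagger}),\qquad \tilde b=(f_-^{\rm out},f_+^{{\rm out}\dagger}),\qquad [b(\Omega),b^\dagger(\Omega')]=J\,\delta(\Omega-\Omega'),
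\]
with $J=\mathop{\rm diag}(1,-1)$ and $\delta(\Omega)=(2\pi)^2\delta(\omega)\delta(q)$. Then $WJW=2\im\chi$, and the equations of motion read
\begin{equation}
p=\chi E+Wb=\chi^\dagger E+W\tilde b,\qquad \tilde b=b+iJWE,\qquad E=Gp .
\label{eom}
\end{equation}
Equivalently,
\begin{equation}
Hp=\chi^{-1}Wb,\qquad H^\dagger p=\chi^{-\dagger}W\tilde b .
\label{inout}
\end{equation}
By (A), these equations define a bounded invertible map $\tilde b=Sb$. Its off-diagonal block is
\begin{equation}
S_{+-}=-iW\chi^{-1}(H^{-1})_{+-}\,\chi^{-1}W .
\label{S}
\end{equation}
For c-number amplitudes, Eq.~(\ref{eom}) gives $(\tilde b,J\tilde b)-(b,Jb)=2\im(Gp,p)=0$. Hence $S^\dagger JS=SJS^\dagger=J$, and $S$ is a Bogoliubov transformation.

Any incoming state that is stationary and homogeneous along $x$ defines a kernel $\langle\{b,b^\dagger\}\rangle=\Kin\,\delta(\Omega-\Omega')$. It need not be diagonal in position, polarization or body index. The outgoing kernel is $\Kout=S\Kin S^\dagger$. If $\mathcal G$ is the vacuum propagator from $p$ to the vector potential in the gap, Eq.~(\ref{inout}) gives two forms of the KGF in the window:
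\begin{align}
iD^K&=\mathcal G\,H^{-1}\chi^{-1}W\,\Kin\,W\chi^{-\dagger}H^{-\dagger}\,\mathcal G^\dagger \notag\\
&=\mathcal G\,H^{-\dagger}\chi^{-\dagger}W\,\Kout\,W\chi^{-1}H^{-1}\,\mathcal G^\dagger .
\label{KGF}
\end{align}
The first line is the usual Keldysh equation. The locality postulate of Ref.~\cite{MH} amounts to a block-diagonal $\Kin$. The kernel $\Kout$ in the second line is in general not block-diagonal, and it contains the correlations created by the motion.

\section{Spectrum of the created pairs}

The largest number of pairs per mode created from the ground state is $\sinh^2r=\|S_{+-}\|^2$. To bound it from above, we solve Eq.~(\ref{inout}) with a c-number input $b=(b_-,0)$. Then $(p_+,Hp)=0$ and $\tilde b_+=-iW\chi^{-1}p_+$. Because
\[
\chi^{-\dagger}W^2\chi^{-1}=\chi^{-1}W^2\chi^{-\dagger}=2|\im\chi^{-1}| ,
\]
we have
\[
\|\tilde b_+\|^2=2\im\alpha_+,\qquad |\Delta|^2=|(W\chi^{-\dagger}p_-,b_-)|^2\le2|\im\alpha_-|\,\|b_-\|^2 .
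\]
If $\tilde b_+\neq0$, then $\mu\neq0$, both $p_\nu$ are nonzero, and Eq.~(\ref{key}) applies. It gives $\|\tilde b_+\|^2\le\|b_-\|^2/(e^\Lambda-1)$, which is the first part of Eq.~(\ref{B}).

For the second part, we fix $\theta_\pm>0$ and let $m\to\infty$. Block inversion of $H$ gives
\[
C_{+-}=H_{+-}=-H_{++}\,(H^{-1})_{+-}\,\big(H_{--}-H_{-+}H_{++}^{-1}H_{+-}\big).
\]
The norms of $\chi$ and $G$ stay bounded. By (ii), the norms of $\chi^{-1}$ and $W^{-1}$ are at most $e^{o(m)}$. The same holds for $H_{++}^{-1}$, because $\im H_{++}\ge\sigma(\xi_+)/\|\chi\|^2$. With Eq.~(\ref{S}) we conclude that
\[
\|S_{+-}\|\ge e^{-o(m)}\,\|C_{+-}\| .
\]
Given $\epsilon>0$, choose disks $U_\nu\subset\Sigma_\nu$ such that any point of $U_-$ is within $a+\epsilon$ of any point of $U_+$. Let $p_\nu$ be the unit vector along $x$ on $U_\nu$ and zero elsewhere. Then $\mathbf M=0$, and
\[
(p_+,Cp_-)=\frac{m^2}{2\pi}\int_{U_+}\!d^2r\int_{U_-}\!d^2r'\,K_0(m|\mathbf r-\mathbf r'|)\ge e^{-m(a+\epsilon)-o(m)} ,
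\]
where $K_0$ is the modified Bessel function. Since $\epsilon$ is arbitrary, (B) is proved.

\section{Threshold temperature}
\label{s:thr}

We first reduce separability to the inequality $\Kout\ge1$, along standard lines~\cite{Duan,Busch}. Outside the window and its mirror image, $\omega_-$ and $\omega_+$ have the same sign. There the outgoing annihilation operators are linear combinations of incoming annihilation operators, including those of any thermal photons incident from infinity. Such a map takes mixtures of coherent states to mixtures of coherent states.

Suppose that $\Kout\ge1$ throughout the window and that the state is Gaussian. Its normally ordered moments in the window are then those of a classical Gaussian field with covariance $(\Kout-1)/2$. The whole outgoing state is therefore a mixture of coherent states. These factorize between the bodies, so the state is separable.

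Suppose instead that $(h,[\Kout-1]h)<0$ for some vector $h$ on an open set of $\Omega$. Integrating $(h,\tilde b)$ with an envelope supported in this set gives an operator $d_-+d_+^\dagger$, where $d_\nu$ is an annihilation operator of body $\nu$. The assumed inequality says that
\begin{equation}
\langle d_-^\dagger d_-\rangle+\langle d_+^\dagger d_+\rangle+2\re\langle d_-d_+\rangle<0 .
\label{witness}
\end{equation}
In a product state the left side is at least $|\langle d_-\rangle+\langle d_+\rangle^*|^2$, so it is nonnegative in every separable state. Hence the bodies are entangled.

For thermal bodies, $\Kin=\mathop{\rm diag}(1+2N_-,1+2N_+)$ with $N_\nu=1/(e^{\xi_\nu/T_\nu}-1)$. With $\bar N=1+N_-+N_+$ we get
\[
\Kout=\bar N\,SS^\dagger+(N_--N_+)J .
\]
The relation $JSS^\dagger J=(SS^\dagger)^{-1}$ shows that $SS^\dagger=e^{2L}$, where $L$ is Hermitian and has only off-diagonal blocks. From $(SS^\dagger)_{++}=1+2S_{+-}S_{+-}^\dagger$ we find $\|L\|=r$. For each singular value $\rho$ of $L_{+-}$, discrete or continuous, $(\Kout-1)/2$ reduces to the matrix
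\[
\begin{pmatrix}N_-+\bar N\sinh^2\rho&\bar N\sinh\rho\cosh\rho\\ \bar N\sinh\rho\cosh\rho&N_++\bar N\sinh^2\rho\end{pmatrix},
\]
whose determinant is $N_-N_+-\bar N\sinh^2\rho$. On the kernel of $L$ it is nonnegative. Thus $\Kout\ge1$ if and only if
\begin{equation}
\sinh^2r\le\frac{N_-N_+}{\bar N}=\frac1{\exp(\xi_-/T_-+\xi_+/T_+)-1}.
\label{crit}
\end{equation}

If $1/T_\nu\le1/T_0-\tau$ for both bodies, Eq.~(\ref{kin}) gives $\xi_-/T_-+\xi_+/T_+\le\Lambda$. The upper bound in Eq.~(\ref{B}) then implies Eq.~(\ref{crit}) throughout the window, and the state is separable.

If $T_\nu<T_0$ for one of the bodies, we choose $\theta_\nu<\theta$ so close to $\theta$ that $\sinh\theta_\nu>2aT_\nu$. For $m\to\infty$, the right side of Eq.~(\ref{crit}) then decays at an exponential rate larger than $2a$, whatever the temperature of the other body. By the lower bound in Eq.~(\ref{B}), Eq.~(\ref{crit}) fails for large $m$. By continuity it fails on an open set of $\Omega$, and the bodies are entangled. This proves (C).

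The result extends to non-thermal states because $\Kout$ is monotone in $\Kin$. Any stationary homogeneous state, Gaussian or not, becomes entangled if its $\Kin$ is at most that of a thermal state in the first line of Eq.~(\ref{C}). A Gaussian state stays separable if it arises from a thermal state in the second line by adding classical noise.

\section{Examples of Keldysh Green functions}

For planar bodies the wave number $q_y$ is conserved. Eq.~(\ref{overlap}) then shows that the upper bound in Eq.~(\ref{B}) holds at each $q_y$ with $\kappa$ in place of $m$. It also shows that $C_{+-}=kV_+^\dagger V_-$ with $k=e^{-\kappa a}$. Here $\Phi_\nu=V_\nu p_\nu$ is $\sqrt{2\kappa}$ times the pair of potentials of $\Pi\mathbf P_\nu$ and $\Pi\mathbf M_\nu$ at $z=\nu a/2$. The four amplitudes $\Phi_\pm$ are those of the evanescent waves in the gap, so their correlation matrix is equivalent to the KGF.

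With the $2\times2$ reflection matrices $R_\nu=V_\nu H_{\nu\nu}^{-1}V_\nu^\dagger$, Eq.~(\ref{inout}) gives
\begin{align}
\Phi_\nu+kR_\nu\Phi_{-\nu}&=I_\nu\equiv V_\nu H_{\nu\nu}^{-1}\chi^{-1}Wb_\nu ,\label{Iin}\\
\Phi_\nu+kR_\nu^\dagger\Phi_{-\nu}&=\tilde I_\nu\equiv V_\nu H_{\nu\nu}^{-\dagger}\chi^{-\dagger}W\tilde b_\nu .\label{Iout}
\end{align}
For uncorrelated bodies with occupation numbers $N_\nu$, the incoming sources have the spectrum $\langle\{I_\nu,I_{\nu'}^\dagger\}\rangle=2\delta_{\nu\nu'}(1+2N_\nu)|\im R_\nu|$. Up to the normalization of the surface currents, this is Eq.~(9) of Ref.~\cite{MH}.

The outgoing source $\tilde I_\nu$ belongs to body $\nu$ alone, and Eq.~(\ref{Iout}) expresses it by the field in the gap. By Eq.~(\ref{S}) and block inversion, the modes that make up $\tilde I_\pm$ span the ranges of $S_{+-}$ and $S_{-+}$. They therefore contain all the created pairs. For thermal plates, the condition $\Kout\ge1$ becomes
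\begin{equation}
\langle\{\tilde I,\tilde I^\dagger\}\rangle\ge2\mathop{\rm diag}\big(|\im R_-|,|\im R_+|\big).
\end{equation}
The entanglement of the plates can thus be read off from the photon KGF and the reflection matrices.

For isotropic half-spaces without retardation, $R=\chi/(\chi+2)$, and Eqs.~(\ref{Iin}, \ref{Iout}) give the familiar spectrum~\cite{VP}
\begin{equation}
\sinh^2r=\frac{4k^2\,|\im R_-\im R_+|}{|1-k^2R_-R_+|^2}.
\label{nonret}
\end{equation}
Take identical Debye media in the limit $\chi_0\to\infty$, $\chi_0v^2\to0$, with $q_y=0$ and $\xi_\pm=qv/2$. Then $1/R_\pm=1\pm i\beta$ with $\beta=qv/\chi_0\omega_D$. At $\beta^2=1-k^2$, Eq.~(\ref{nonret}) equals $1/(e^{2qa}-1)$. The Planck bound is therefore sharp. By the choice of $\omega_D$ it is approached at any prescribed $qa$, so in such media entanglement close to $T_0$ does not require very short wavelengths.

The correction due to $\tau$ cannot be dropped. If a resonance gives $\im R>1/2$ at some frequency $\xi$, we take $q=2\xi/v$. For small $v$, Eq.~(\ref{nonret}) is then close to $4(\im R)^2e^{-2qa}$, and Eq.~(\ref{crit}) fails even slightly above $T_0$. The shift is small, however. For $v=1\,$km/s and $a=10\,$nm, we have $T_0\approx0.38\,$K. For a resonance with $\omega_0=10^{14}\,{\rm s}^{-1}$ and $\Gamma=10^{12}\,{\rm s}^{-1}$, Eq.~(\ref{lorentz}) gives $\tau\approx7\times10^{-14}\,$s. Eq.~(\ref{C}) then fixes the threshold to within $0.4\,\%$.

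Finally, the Planck bound limits the quantum friction between relaxational plates. There are at most two pair channels, and each pair transfers the momentum $q$. With $q=m\cosh\theta_-$ and $d\omega\,dq=m\,dm\,d\theta_-$, the shear stress at zero temperature obeys
\begin{equation}
F\le\int_{\rm window}\frac{d\omega\,dq\,dq_y}{(2\pi)^3}\,\frac{2q}{e^{2\kappa a}-1}=\frac{\gamma v}{8}\,\frac{\pi^2}{240\,a^4}.
\end{equation}
This is $\gamma v/8c$ times the Casimir pressure between ideal mirrors.

\section{Summary}

We have written the KGF between sliding dielectrics in terms of incoming and of outgoing excitations and proved that the system is stable under the conditions~(\ref{regime}). The pair spectrum obeys a Planck bound whose decay at short wavelengths is set by the gap. As a consequence, relaxational bodies become entangled exactly when the colder one is below $\hbar\gamma v/2k_Ba$. For resonant media we have located the threshold only within the interval~(\ref{C}). The results hold for linear, spatially local, reciprocal dielectrics in rigid motion. Conductors, spatial dispersion and velocities above $c/n$ are not covered.

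\end{document}
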